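\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dv}{\operatorname{div}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{KPP fronts in measurable composite structures\\ and the optimal rate of convergence for two layers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a KPP equation in a slab, with longitudinal diffusion of order $\e$, transversal diffusion of order $\e^{-\beta}$, and reaction of order $\e^{-1}$. Freidlin and Koralov treated two regular layers and $\beta>-1$. We find the limiting interface for every real $\beta$, and for coefficients that are only measurable (if $\beta<-1$, a condition at the point of the cross-section is needed). The interface is always the trace of a Huygens front in a space with one more dimension. For two layers, we determine the optimal rate of convergence for each $\beta\in\R$. We also show that the earlier formula for the invaded region must be corrected when the coefficients vary along the layers.
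\end{abstract}

\section{Introduction.}

Let $\Omega=[0,1]^d$, $z=(x,y)\in D=\R^n\times\Omega$, and $\beta\in\R$. Our subject is the behavior, as $\e\downarrow0$, of the weak solution $0\le u^\e\le1$ of the problem
\begin{equation}\label{rde}
\frac{\partial u^\e}{\partial t}=\frac{\e}{2\rho}\dv_x(\rho a\nabla_xu^\e)+\frac{\e^{-\beta}}{2\rho}\dv_y(\rho\alpha\nabla_yu^\e)+\e(b,\nabla_xu^\e)+\frac1\e c(z,u^\e)u^\e,
\end{equation}
with $u^\e(0,z)=g(x)$ and no flux through $\partial D$. The function $\rho(z)$ and the symmetric matrices $a(z)$, $\alpha(z)$ are measurable, bounded and uniformly positive. The field $b(z)$ is measurable and locally bounded. The function $c$ is measurable in $z$ and uniformly Lipschitz in $u\in[0,1]$. It is of Kolmogorov-Petrovskii-Piskunov (KPP) type:
\[
c(z,1)=0,\qquad c(z,u)\le\tilde c(z):=c(z,0),
\]
and $c$ has a positive lower bound on each compact subset of $D\times[0,1)$. Finally, $g:\R^n\to[0,1]$ is continuous, and its support $G_0$ is compact and nonempty.

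For regular coefficients independent of $y$, the limit of $u^\e$ was found by Freidlin through large deviations (\cite{F}, see also \cite{FL}), and by Evans and Souganidis \cite{ES} through viscosity solutions. It is the indicator function of a growing region, whose boundary may jump. Hamiltonians given by a principal eigenvalue appear when a fast variable is present, see \cite{MS}, \cite{BM}. Barles and Chasseigne \cite{BC} allow the coefficients to be discontinuous across a hyperplane, in the isotropic scaling, which corresponds to $\beta=-1$.

The work closest to ours is that of Freidlin and Koralov \cite{FK}. They take $d=1$, $\beta>-1$, and the equation
\begin{equation}\label{fk}
\frac{\partial u^\e}{\partial t}=\frac\e2\sum_{i,j}a_{ij}\frac{\partial^2u^\e}{\partial x_i\partial x_j}+\frac{\e^{-\beta}}2\alpha\frac{\partial^2u^\e}{\partial y^2}+\frac1\e c(z,u^\e)u^\e .
\end{equation}
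In each of the layers $y<m$ and $y>m$ the coefficients are independent of $y$, with $a,\alpha\in C^2$ and $c$ Lipschitz, and $\partial u^\e/\partial y$ is continuous at $y=m$. This is the special case $\rho=1/\alpha$, $b=-\dv_x(\rho a)/(2\rho)$ of (\ref{rde}). Their main result, Theorem 3.3, describes the limiting interface and has no error estimate. (We refer to the arXiv version throughout.)

In Section \ref{meas} we remove the layered geometry and the regularity assumptions, and let $\beta$ be any real number. For $\beta\ge-1$, the composite may have infinitely many components occupying arbitrary measurable sets. In Section \ref{two} we return to two layers. We prove that the arrival time of the interface converges with the rate $\e^{\gamma(\beta)}$, where
\begin{equation}\label{gamma}
\gamma(\beta)=\begin{cases}
1/2,&\beta\le-1,\\
\min\{(1+\beta)/2,\ 1/2,\ 1-\beta\},&-1<\beta<1,\\
2/3,&\beta=1,\\
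\min\{\beta-1,\ 2/3\},&\beta>1,
\end{cases}
\end{equation}
and that this rate is attained for every $\beta$. In Section \ref{rem} we show that Theorem 3.3 of \cite{FK} is not correct as stated, since the region defined there can be too large. We also show that the two remaining restrictions of Section \ref{meas} cannot be dropped.

Our proofs use energy estimates in place of large deviations. We bound $u^\e$ from above by Davies' exponential weights \cite{D}, and from below by averaging $\ln u^\e$, as Nash did \cite{Na}. The description of the limit by almost-everywhere subsolutions is modeled on Varadhan's formula for rough linear equations (\cite{No}, \cite{HR}). The exponent $2/3$ is familiar from time-dependent media (\cite{FZ}, \cite{MZ}, \cite{NRR}). The other exponents in (\ref{gamma}) are caused by the layers.

\section{The case of measurable coefficients.}\label{meas}

\subsection{The limiting position of the interface.}

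Put
\[
\kappa=\e^{1-\beta},\qquad \delta=\e^{(1+\beta)/2}=\e/\sqrt\kappa,\qquad h(z,p)=\tfrac12(a(z)p,p)+\tilde c(z).
\]
When convenient, we extend the equation to $y\in\R^d$ by reflections. For $0\ne\psi\in H^1(\Omega)$, define the following functions of $x$:
\[
\langle f\rangle_\psi=\frac{\int_\Omega f\rho\psi^2dy}{\int_\Omega\rho\psi^2dy},\qquad
\mathcal E_\psi=\frac{\int_\Omega\rho(\alpha\nabla\psi,\nabla\psi)dy}{2\int_\Omega\rho\psi^2dy},\qquad
H_\kappa(x,p)=\sup_\psi\big(\langle h(\cdot,p)\rangle_\psi-\kappa\mathcal E_\psi\big).
\]
The supremum can be restricted to a countable family of smooth functions. The principal eigenvalue $H_\kappa$ lies between $H_\infty=\langle h\rangle_1$ and $H_0=\esssup_yh$. We define the Hamiltonian $H$ as follows.

If $\beta>-1$, let $H=H_{\kappa_0}$, where $\kappa_0=\lim_{\e\downarrow0}\kappa\in\{0,1,\infty\}$.

If $\beta=-1$, let $H(z,(p,p'))=h(z,p)+\frac12(\alpha(z)p',p')$. In this case, in all statements involving $H$, the symbols $x$, $\R^n$, $G_0$ stand for $z$, $D$, $G_0\times\Omega$.

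If $\beta<-1$, we fix a \emph{regular} point $y_0\in\Omega$. This means that the functions $(\rho,a,\tilde c)(x,y_0+ry')$ of $(x,y')$ converge in $L^\infty_{\rm loc}$ as $r\downarrow0$. For the layered medium all points are regular, including $y_0=m$. We let $H(x,p)=\lim_{r\downarrow0}\esssup_{|y-y_0|<r}h(x,y,p)$.

Below, $\e$ is small, and $C,c_0$ denote positive constants that do not depend on $\e$ and are uniform on bounded sets. Each of the Hamiltonians is convex in $p$, and
\begin{equation}\label{growth}
c_0(1+|p|^2)\le H\le C(1+|p|^2),
\end{equation}
the upper bound being global. Hence the sets
\[
K(x)=\{(0,0)\}\cup\{(q,\sigma):\ \sigma>0,\ \sigma H(x,q/\sigma)\le1\}
\]
are convex, closed and locally uniformly bounded. A locally Lipschitz function $S(x,s)$ on $\R^n\times[0,\infty)$ will be called \emph{admissible} if
\[
S\le0\ \text{ on }G_0\times\{0\},\qquad(\nabla_xS,-\partial_sS)\in K(x)\ \text{ almost everywhere}.
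\]
Admissible functions are locally equi-Lipschitz and include $0$. They are preserved by maxima and, by Mazur's lemma, by locally uniform limits. So there is a largest one, $\T(x,s)$. We put
\[
T(x)=\T(x,0),
\]
and write $\T_\kappa$, $T_\kappa$ for the functions obtained from $H_\kappa$. Note that $\T_0\le\T_\kappa\le\T_\infty$.

One can view $\T$ as a distance function in the half-space $s\ge0$, for the degenerate Finsler metric with dual unit balls $K(x)$. The non-local motion of the interface is thus the trace on $s=0$ of a motion governed by the Huygens principle.

\begin{theorem}\label{main}
Let $\beta\ge-1$. Then $u^\e\to0$ uniformly on compact subsets of $\{(t,z):0<t<T\}$, and $u^\e\to1$ uniformly on compact subsets of $\{(t,z):t>T\}$. If $\beta<-1$, the same is true of the function $u^\e(t,x,y_0)$ of $(t,x)$, for each regular point $y_0$.
\end{theorem}

The variable $s$ is the level of $v=-\e\ln u^\e$. We will show that $\T$ is the limit of
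\[
\T^\e(z,s)=\inf\{t\ge\e:\ u^\e(t,z)\ge\tfrac12e^{-s/\e}\}.
\]
We call $T^\e(z)=\T^\e(z,0)$ the arrival time.

\subsection{Estimates on the solution.}

We write $u=u^\e$, $A={\rm diag}(a,\delta^{-2}\alpha)$, $|p|_A^2=(Ap,p)$, and $d_\e(z,z')=|x-x'|+\delta|y-y'|$. For $t>0$ the solution is continuous and positive, and, in the weak sense,
\begin{equation}\label{veq}
v_t+\tfrac12|\nabla v|_A^2+c(z,u)=\frac\e{2\rho}\dv(\rho A\nabla v)+\e(b,\nabla_xv).
\end{equation}
In the variables $(t/\e,x/\e,y/\sqrt\kappa)$, equation (\ref{rde}) becomes $u_t=\mathcal Lu+cu$. Here $\mathcal L$ is a uniformly elliptic operator in divergence form with weight $\rho$, plus a drift that is locally $O(\e)$. We use two classical facts about such operators (\cite{AS}, \cite{A}; see \cite{SC} for the weight).

(H) If the lower order coefficients are bounded in the unit neighborhood of the segment $[z,z']$, then a solution that is positive for $t>0$ satisfies, for $1\le t<t'$,
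\[
u(t,z)\le u(t',z')\exp\Big(C\big(1+t'-t+\frac{|z-z'|^2}{t'-t}\big)\Big).
\]

(G) If the drift is bounded by $1/l$, then the Dirichlet heat kernel of $\mathcal L$ in a ball $B_{2l}$ is at least $c_0l^{-n-d}$ on $[l^2,2l^2]\times B_l\times B_l$, where $c_0$ does not depend on $l$.

\begin{lemma}\label{harn}
Let $\e\le t<t'$, $s\ge0$, and let $\theta\in(0,1)$ be fixed.

{\rm(a)} $v(t',z')\le v(t,z)+C\big(\e+t'-t+d_\e(z,z')^2/(t'-t)\big)$.

{\rm(b)} If $t'-t\ge C(\e+d_\e(z,z')+s)$, then $u(t',z')\ge\min(\theta,e^{s/\e}u(t,z))$.

{\rm(c)} $u(\e,x,y)\ge c_0\inf_{B_\e(x)}g$.
\end{lemma}
\proof Statements (a) and (c) follow from (H) and (G). We prove (b) in the rescaled variables. For an integer $l\ge2$, let
\[
Z_j=[t+1+l^2+j,\ t+1+2l^2]\times B_{l-j}(z).
\]
By (H), $u(t+1,\cdot)\ge c_0u(t,z)$ on $B_1(z)$. Since $c\ge0$, (G) gives $u\ge c_0l^{-n-d}u(t,z)$ on $Z_0$.

Choose $0<\mu<(1-\theta)/2$ such that $c\ge\mu$ for $u\le(1+\theta)/2$ in the region considered. Suppose that $u\ge k$ on $Z_j$, where $k\le\theta$. In a cylinder of unit radius and height contained in $Z_j$, let $U$ solve $U_t=\mathcal LU+1$ with zero initial and boundary data. Then $0\le U\le1$. By (G) and Duhamel's formula, $U\ge c_0$ at the center of the top. At the points where $u<k+\mu kU$ we have $cu\ge\mu k$, so the maximum principle gives $u\ge k+\mu kU$. Thus $u\ge(1+c_0\mu)k$ on $Z_{j+1}$.

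Fix $l$ so that $c_0l^{-n-d}(1+c_0\mu)^{l-1}\ge e$, and put $\tau=2l^2$. We have proved, for $i=1$, that
\[
u\ge\min(\theta,e^iu(t,z))\quad\text{on }[t+i\tau,\,t+i\tau+i]\times B_i(z).
\]
The same bound for all $i$ follows by induction. These time intervals cover $[t+\tau^2,\infty)$, which proves (b). \qed

\medskip
It follows from the lemma that $\T^\e$ is locally bounded, tends to zero where $g>0$, and satisfies
\begin{equation}\label{lip}
|\T^\e(z,s)-\T^\e(z',s')|\le C(\e+d_\e(z,z')+|s-s'|).
\end{equation}
For $s\ge\e$, statement (b) gives
\begin{equation}\label{occ}
\big|\{t\ge\e:\ v(t,z)>s\}\big|=\T^\e(z,s)+O(\e),
\end{equation}
uniformly in $s$. It also shows that the transition takes time $O(\e)$:
\begin{equation}\label{width}
u\le1-\theta\ \text{ for }\e\le t<T^\e(z)-C\e,\qquad u\ge\theta\ \text{ for }t\ge T^\e(z)+C\e.
\end{equation}

\begin{lemma}\label{dav}
Let $\Phi\ge0$ be a Lipschitz function on $[0,t_0]\times D$, possibly depending on $\e$, that vanishes for $|x|\ge R$ and on $\{0\}\times G_0\times\Omega$. Put
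\[
Q=\Phi_t+\tfrac12|\nabla\Phi|_A^2-\e(b,\nabla_x\Phi)+\tilde c\ \text{ on }\{\Phi>0\},\qquad Q=-1\ \text{ on }\{\Phi=0\}.
\]
Suppose that, for almost every $t$ and all $W\in H^1(D)$,
\begin{equation}\label{form}
\int\rho(Q-C_1\e)W^2dz\le\int\rho\Big(\frac{\e^2}4(a\nabla_xW,\nabla_xW)+\frac\kappa2(\alpha\nabla_yW,\nabla_yW)\Big)dz.
\end{equation}
If $|x|\le R$ and $t=\T^\e(z,s)\le t_0-\e$, then there is $z'$ with $d_\e(z,z')\le\e$ such that
\[
\Phi(t+\e,z')\le s+C\e|\ln\e|.
\]
Here $C$ depends on $\Phi$ only through $R,t_0,C_1$.
\end{lemma}
\proof Let $0\le\chi(x)\le1$ be a cutoff equal to one for $|x|\le R+1$. Put $\Gamma=\chi e^{\Phi/\e}$ and $W=\Gamma u$. Testing (\ref{rde}) with $\rho\Gamma^2u$, we get
\[
\frac\e2\frac d{dt}\int\rho W^2=\int\rho\Big((\Phi_t+c)W^2-\frac{\e^2}2|\nabla W|_A^2+\frac{\e^2}2u^2|\nabla\Gamma|_A^2+\e^2W(b,\nabla_xW-u\nabla_x\Gamma)\Big).
\]
On $\{\Phi>0\}$ we have $\e u\nabla\Gamma=W\nabla\Phi$. On $\{\Phi=0\}$ we have $W\le1$, and the derivatives of $\Phi$ vanish almost everywhere. Also, $W(b,\nabla_xW)\le\frac14(a\nabla_xW,\nabla_xW)+CW^2$. By (\ref{form}), the right hand side is therefore at most $C\e\int\rho W^2+C$. Since $W\le g$ at time zero, $\int W^2\le C/\e$.

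The set $\{z'\in D:d_\e(z,z')\le\e\}$ has volume at least $\e^C$. So it contains a point where $\Phi\le v+C\e|\ln\e|$ at time $t+\e$. At that point $v\le s+C\e$, by Lemma \ref{harn}(a). \qed

\medskip\noindent
{\bf Remark.} If $\Phi$ does not vanish for large $|x|$, we will tacitly replace it by
\begin{equation}\label{cut}
\min\big(\Phi,(R-\Lambda t-|x|)_+\big).
\end{equation}
Here $\Lambda$ is so large that $Q\le-1$ wherever $\Phi$ has been changed. Then $R$ is taken so large that the second function exceeds $s+1$ near the points under consideration. The conclusion of the lemma then holds for the original $\Phi$.

\subsection{Asymptotics of the arrival time.}

{\it Proof of Theorem \ref{main}.} By (\ref{width}), it suffices to show that $\T^\e\to\T$ locally uniformly.

{\it The lower bound.} Let $\sigma_1=1/(2\sup\tilde c)$, $0<\eta<1$, and
\[
S=(1-\eta)\T_\kappa-\eta\sigma_1s,\qquad\Phi(t,x)=\inf\{s\ge0:\ S(x,s)\le t\}.
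\]
The vector $(q,\sigma)=(\nabla_xS,-\partial_sS)$ belongs to $(1-\eta)K(x)+\eta(0,\sigma_1)$, where $K$ corresponds to $H_\kappa$. Hence $\sigma\ge\eta\sigma_1$ and, by convexity, $\sigma H_\kappa(x,q/\sigma)\le1-\eta/2$. The map $(x,s)\mapsto(x,S)$ is locally bi-Lipschitz. So $\Phi$ is locally Lipschitz, with $\Phi_t=-1/\sigma$ and $\nabla\Phi=q/\sigma$ almost everywhere on $\{\Phi>0\}$. On this set,
\begin{equation}\label{strict}
\Phi_t+(1+\eta/2)H_\kappa(x,\nabla\Phi)\le0.
\end{equation}
Take $\eta=\e$. By (\ref{growth}), $\e|(b,\nabla\Phi)|\le\frac\e2H_\kappa+C\e$. Thus (\ref{form}) follows from the definition of $H_\kappa$, applied to $\psi=W(x,\cdot)$. Lemma \ref{dav} gives $S(x',s+C\e|\ln\e|)\le\T^\e(z,s)+\e$ for some $x'$ with $|x'-x|\le\e$. Therefore, for every $\beta$,
\begin{equation}\label{low1}
\T^\e\ge\T_\kappa-C\e|\ln\e|.
\end{equation}
For $-1<\beta\le1$, this implies
\begin{equation}\label{low2}
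\T^\e\ge\T-C\e|\ln\e|.
\end{equation}
In the other cases we repeat the construction with $\T$ in place of $\T_\kappa$. If $\beta=-1$, then $Q\le C\e$ pointwise, and (\ref{low2}) follows again.

If $\beta<-1$, we replace $|x|$ by $|x|+\delta|y-y_0|$ in (\ref{cut}). Since $\delta\to\infty$, we have $h\le(1+o(1))H$ on the support of the resulting function. For fixed $\eta$, (\ref{strict}) then gives $Q\le0$. Letting $\eta\downarrow0$, we get $\liminf\T^\e(x,y_0,s)\ge\T(x,s)$. For two layers, $h\le H$ near $y_0$. So we can take $\eta=\e$, and (\ref{low2}) holds at $y_0$.

Let $\beta>1$. If $\langle f\rangle_1=0$, the Poincar\'e inequality gives $\langle f\rangle_\psi\le C\|f\|_\infty\mathcal E_\psi^{1/2}$. Taking $f=h-H_\infty$, we obtain $H_\kappa\le H_\infty+CH_\infty^2/\kappa$. The function $\sigma^2H_\infty(x,q/\sigma)-\sigma$ is a convex quadratic polynomial. It is nonpositive on $K(x)$, and at most $-\sigma_1/2$ at $(0,\sigma_1)$. Consequently, on $\{\Phi>0\}$,
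\[
\Phi_t+H_\infty\le-\frac{\eta\sigma_1}{2\sigma^2}\le-\frac{\eta\sigma_1}2H_\infty^2 .
\]
So (\ref{form}) holds if $\eta=\e+C/\kappa$ with large $C$, and
\begin{equation}\label{low3}
\T^\e\ge\T-C(\e|\ln\e|+\e^{\beta-1}).
\end{equation}

{\it The upper bound.} Assume first that $\beta>-1$. By (\ref{lip}), each sequence $\e\downarrow0$ has a subsequence along which $\T^\e$ converges locally uniformly. The limit $S(x,s)$ is locally Lipschitz, independent of $y$, nonincreasing in $s$, and zero for $x\in G_0$. It remains to show that $S$ is admissible, since then $S\le\T$.

For $s_0>0$ and an integer $j\ge1$, let
\[
f(s)=\tfrac12j^3(s-s_0)_+^2e^{-j(s-s_0)},\qquad F(s)=\int_0^sf .
\]
Then $f$ is a probability density and $f'\ge-jf$. Define
\[
(P(x),\Sigma(x))=\int_0^\infty f(s)\,(\nabla_xS,-\partial_sS)(x,s)\,ds .
\]
By (\ref{occ}), locally uniformly in $z$,
\begin{equation}\label{conv}
\int_\e^\infty F(v)dt\to\int_0^\infty fS\,ds,\qquad\int_\e^\infty f(v)dt\to\int_0^\infty f'S\,ds=\Sigma .
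\end{equation}
Let $\zeta=\chi(x)\psi(y)$ be smooth with compact support, where $\psi=1$ if $\beta>1$. Multiply (\ref{veq}) by $\rho\zeta^2f(v)$, which vanishes for large $t$, and integrate over $(\e,\infty)\times D$. Since $0\le F\le1$ and $f+\e f'\ge(1-j\e)f$,
\[
\iint\rho f(v)\Big(\frac{1-j\e}2\zeta^2|\nabla v|_A^2+\e\zeta(A\nabla\zeta,\nabla v)-\e\zeta^2(b,\nabla_xv)+\zeta^2c\Big)\le\int\rho\zeta^2 .
\]
Where $f(v)\ne0$, we have $c\ge\tilde c-Ce^{-s_0/\e}$. We complete the square in $\nabla_yv$ and apply Young's inequality to the terms with $\nabla_xv$. For any smooth field $J:D\to\R^n$, this gives
\[
\iint f(v)\Big(\zeta^2(J,\nabla_xv)-\frac{\zeta^2}{2\rho}(a^{-1}J,J)+\rho\zeta^2\tilde c-\frac{\kappa\rho(\alpha\nabla_y\zeta,\nabla_y\zeta)}{2(1-j\e)}\Big)\le\int\rho\zeta^2+C\e .
\]
The first term equals $-\iint F(v)\dv_x(\zeta^2J)$. So we can pass to the limit by (\ref{conv}):
\[
\int\zeta^2(J,P)-\int\Sigma\Big(\frac{\zeta^2}{2\rho}(a^{-1}J,J)-\rho\zeta^2\tilde c+\frac{\kappa_0}2\rho(\alpha\nabla_y\zeta,\nabla_y\zeta)\Big)\le\int\rho\zeta^2,
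\]
where $\infty\cdot0=0$. This inequality contains no derivatives of $J$, so it extends to bounded measurable fields. Take $J=\rho ap$ with a constant vector $p$. Since $\chi$ is arbitrary, for almost every $x$ we have
\[
(\langle a\rangle_\psi p,P)-\Sigma\big(\tfrac12(\langle a\rangle_\psi p,p)-\langle\tilde c\rangle_\psi+\kappa_0\mathcal E_\psi\big)\le1 .
\]
By countability and continuity, the exceptional set can be chosen independent of $p,\psi,j,s_0$. If $\Sigma=0$, it follows that $P=0$. If $\Sigma>0$, we take $p=P/\Sigma$ and maximize over $\psi$, which gives $\Sigma H(x,P/\Sigma)\le1$. Thus $(P,\Sigma)\in K(x)$. Letting $j\to\infty$ at Lebesgue points $s_0$, we see that $S$ is admissible.

If $\beta=-1$, the same proof applies with $z$, $A$ in place of $x$, $a$, with $\zeta$ supported inside $D$, and with no transversal variable.

If $\beta<-1$, we use the variable $y'=\e^{\beta/2}(y-y_0)$, in which the equation has exponent $\beta=0$. We take $\psi(y')$ supported in the unit ball. By (\ref{lip}), the limit $S$ does not depend on $y'$. The coefficients $\rho,a,\tilde c$ converge uniformly, and $\alpha$ enters only with the factor $\e$. So the proof applies with $\kappa_0=0$ and the limiting coefficients, for which $\sup_\psi\langle h\rangle_\psi=H$. \qed

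\section{The case of two layers.}\label{two}

In this section $d=1$ and $0<m<1$. In each of the layers $y<m$ and $y>m$, the functions $\rho,a,\alpha,\tilde c$ are independent of $y$ and locally Lipschitz in $x$. This includes problem (\ref{fk}).

\subsection{A variational formula.}

Let $L(x,\xi)=\sup_p((p,\xi)-H(x,p))$, and define $L_\kappa$ in the same way. For bounded $\xi$, the functions $L_\kappa$ are locally Lipschitz in $x$, uniformly in $\kappa$. A path will mean a continuous piecewise affine function. For $\beta=-1$, each edge of a path must be assigned to a closed layer that contains it, and $L$ is computed from that layer.

\begin{lemma}\label{path}
$\T(x,s)$ is the infimum of those $t$ for which there is a path $\varphi$ with
\[
\varphi_0\in G_0,\qquad\varphi_t=x,\qquad\int_{t'}^tL(\varphi,\dot\varphi)\le s\quad\text{for all }t'\in[0,t].
\]
The same is true for $\T_\kappa$ and $L_\kappa$.
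\end{lemma}
\proof The set $K(x)$ is given by the inequalities $\sigma\ge0$ and $(q,\xi)-\sigma L(x,\xi)\le1$ for all $\xi$. Mollifying $\T$ and using the continuity of $L$, we see that, along such a path,
\[
t'\mapsto\T\Big(\varphi_{t'},\,s-\int_{t'}^tL\Big)-t'
\]
is nonincreasing. (One first increases $s$ slightly and, if $\beta=-1$, approximates each edge by edges in the open layer.) Hence $\T(x,s)\le t$.

Conversely, let $S(x,s)$ be the infimum. It is nonincreasing in $s$ and vanishes for $x\in G_0$. Since $L\le-c_0$ for $|\xi|\le c_0$, appending a slow edge shows that $S$ is locally Lipschitz. Appending an edge with velocity $\xi$ gives $S(x+\tau\xi,s+\int_0^\tau L)\le S(x,s)+\tau$ for $s>0$ and small $\tau$. Differentiating at $\tau=0$, we find that $S$ is admissible. So $S\le\T$. \qed

\medskip
For $s=0$, this is the analogue of Freidlin's formula for a single medium. We will need almost optimal paths with bounded speed.

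\begin{lemma}\label{speed}
For each $r\in(0,1)$ there is a path $\varphi$ from $G_0$ to $x$, of duration $t_*\in[r,T(x)+Cr]$, such that $|\dot\varphi|\le C$ and $\int_t^{t_*}L\le r$ for all $t$. The same is true for $T_\kappa$ and $L_\kappa$. The constant does not depend on $r$ or $\kappa$.
\end{lemma}
\proof Take an almost optimal path from Lemma \ref{path}. By (\ref{growth}), it stays in a fixed bounded set. Divide it into very short edges with displacements $\Delta_j$, and freeze the first argument of $L$ at a point $x_j$ of each edge. An edge traversed in time $\tau_j$ then costs $l_j=\tau_jL(x_j,\Delta_j/\tau_j)$. After adding a short rest at the end, all the tail sums $\sum_{i\ge j}l_i$ are nonpositive. Minimize $\sum\tau_j$ under these constraints, and discard the edges of zero duration.

The one-sided derivatives of $l_j$ in $\tau_j$ have the form $-H(x_j,p)$ with $p\in\partial_\xi L(x_j,\Delta_j/\tau_j)$. By (\ref{growth}), they are comparable to $-(1+|\Delta_j/\tau_j|^2)$. Suppose that edge $j$ has a very large speed, so that $l_j>0$. Let $i>j$ be the first index with $l_i\le0$. Edge $i$ has bounded speed, and the tail sums starting at $j+1,\dots,i$ are strictly negative. We can therefore increase $\tau_j$ by a small $\eta$ and decrease $\tau_i$ by $2\eta$ without violating the constraints. This contradicts minimality.

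So the speeds are bounded, and unfreezing $L$ changes the tail sums by at most $r$ if the edges are short enough. Finally, we add a rest of duration $r$. \qed

\subsection{The rate of convergence.}

We assume that $g$ is not too degenerate near the boundary of its support. Namely, there is $N$ such that, for all small $\eta$, each point of $G_0$ is within distance $N\eta$ of a ball of radius $\eta$ on which $g\ge\eta^N$. This holds, for instance, if $G_0$ is the closure of a Lipschitz domain on which $g$ is bounded from below by a power of the distance to $\partial G_0$.

\begin{theorem}\label{rate}
For each $\beta\in\R$, with $\gamma(\beta)$ given by (\ref{gamma}),
\[
|T^\e-T|\le C\e^{\gamma(\beta)}
\]
on compact subsets of $D$ (if $\beta<-1$, the constant also depends on $y$). For each $\beta$ there is a problem (\ref{fk}), with $n=1$ and smooth coefficients in each layer, and a point at which $|T^\e-T|\ge c_0\e^{\gamma(\beta)}$ for all small $\e$.
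\end{theorem}

\noindent{\it Proof of the estimate.} The bound on $T^\e$ from below is contained in (\ref{low2}) and (\ref{low3}). For the bound from above, we average $v$ over a thin tube around an almost optimal path.

{\it Step 1: a differential inequality.} Let $\zeta(t,z)\ge0$ be Lipschitz and compactly supported, and let $M=\rho\zeta^2$ be a probability density in $z$. Suppose that $M_t+\dv J=0$, where $J$ has no flux through $\partial D$ and $|J|\le{\rm const}\cdot\zeta$. Put $\tilde v=v+\e\ln\zeta$ and $I(t)=\int M\tilde v\,dz$. By (\ref{veq}), with $b$ viewed as the vector $(b,0)$,
\[
I'=\int\Big((J+\e Mb,\nabla\tilde v)-\frac M2|\nabla\tilde v|_A^2+\frac{\e^2}2\rho|\nabla\zeta|_A^2-Mc-\e^2\rho\zeta(b,\nabla\zeta)\Big).
\]
Therefore,
\begin{equation}\label{ent}
I'\le\int\Big(\frac{|J+\e Mb|^2_{A^{-1}}}{2M}+\frac{\e^2}2\rho|\nabla\zeta|_A^2-Mc-\e^2\rho\zeta(b,\nabla\zeta)\Big),
\end{equation}
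the integrals being taken over $\{\zeta>0\}$.

{\it Step 2: the axis of the tube.} The tube will have radius $r$ in $x$ and width of order $w$ in $y$, where
\[
\begin{array}{lll}
r=\e^{2/3},&w=1&\text{if }\beta\ge1,\\[2pt]
r=\max(\sqrt\e,\kappa),&w=\frac12\min(m,1-m)\sqrt{\kappa/r}&\text{if }\beta<1.
\end{array}
\]
In both cases,
\begin{equation}\label{scales}
\e^2/r^2\le r,\qquad\delta^2w^2/r^2\le r .
\end{equation}
In Steps 2--5, $L$ stands for $L_\kappa$ if $\beta\ge1$, and for $L_0$ if $\beta<1$. Take the path $\varphi$ of Lemma \ref{speed}, extended by a constant beyond $t_*$. Let
\[
x_j=\varphi_{jr},\qquad\xi_j=(x_{j+1}-x_j)/r,\qquad L^j=L(x_j,\xi_j),\qquad j\ge0 .
\]
Let $\lambda_j(t)=\lambda(t/r-j)$, where $\lambda(t)=(1-|t|)_+^3/((1-|t|)_+^3+|t|^3)$. This is a partition of unity with $|\dot\lambda_j|\le C\lambda_j^{2/3}/r$. Put
\[
\xi(t)=\sum\lambda_j\xi_j,\qquad\ell(t)=\sum\lambda_jL^j,\qquad\bar\varphi_t=x_0+\int_0^t\xi .
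\]
Then $|\bar\varphi-\varphi|\le Cr$. By Jensen's inequality on each interval $[jr,(j+1)r]$,
\begin{equation}\label{tail}
\int_t^{t_*}\ell\le Cr\quad\text{for all }t\in[0,t_*].
\end{equation}

{\it Step 3: the transversal profile.} We construct a Lipschitz function $\psi=\psi(t,y)\ge0$ such that
\begin{equation}\label{prof1}
\tfrac12(\langle a\rangle_\psi^{-1}\xi,\xi)-\langle\tilde c\rangle_\psi+\kappa\mathcal E_\psi\le\ell(t)+Cr\quad\text{for }|x-\bar\varphi_t|\le r,
\end{equation}
\begin{equation}\label{prof2}
\psi\le C,\quad|\partial_t\psi|\le\frac Cr,\quad\int_0^1\psi^2dy\asymp|{\rm supp}\,\psi(t,\cdot)|\asymp w,\quad\min\Big(\int_0^y\psi,\int_y^1\psi\Big)\le Cw\psi^2(t,y).
\end{equation}

Let $\beta\ge1$. Choose $p_j$ with $\nabla_pH_\kappa(x_j,p_j)=\xi_j$. Let $\psi_j>0$ be the principal eigenfunction at $(x_j,p_j)$, normalized by $\int\rho(x_j,y)\psi_j^2dy=1$. At $x_j$ we have $\xi_j=\langle a\rangle_{\psi_j}p_j$. Hence the left hand side of (\ref{prof1}), evaluated at $(x_j,\xi_j,\psi_j)$, equals $L^j$. Since $p_j$ is bounded and $\kappa\ge1$, the quantities $\psi_j$, $1/\psi_j$ and $\kappa\mathcal E_{\psi_j}$ are uniformly bounded. Put $\psi^2=\sum\lambda_j\psi_j^2$. Then (\ref{prof2}) is clear. Inequality (\ref{prof1}) holds because $(a^{-1}\xi,\xi)$ is jointly convex in $(a,\xi)$, the Dirichlet integral is convex in $\psi^2$, and the coefficients are Lipschitz.

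Let $\beta<1$. By the minimax theorem, there is $\pi_j\in[0,1]$ such that $L^j=\frac12(\bar a^{-1}\xi_j,\xi_j)-\bar c$. Here $\bar a$, $\bar c$ are the averages of the values of $a$, $\tilde c$ at $x_j$ in the two layers, with weight $\pi_j$ on $y>m$. The function $\pi=\sum\lambda_j\pi_j$ satisfies
\[
|\dot\pi|\le Cr^{-1}\min(\pi,1-\pi)^{2/3}.
\]
We use the sliding profile $\psi=\big(1-|(y-m)/w-\theta|\big)_+$ with $|\theta|\le1$. The fraction $\Pi(x,\theta)$ of the measure $\rho\psi^2dy$ that lies in $y>m$ increases from $0$ to $1$, and
\[
\partial_\theta\Pi\asymp\min(\Pi,1-\Pi)^{2/3},\qquad|\nabla_x\Pi|\le C\min(\Pi,1-\Pi).
\]
Define $\theta(t)$ by $\Pi(\bar\varphi_t,\theta(t))=\pi(t)$. Then $|\dot\theta|\le C/r$, and (\ref{prof2}) follows. Since $\kappa\mathcal E_\psi\le C\kappa/w^2\le Cr$, convexity gives (\ref{prof1}) as before.

{\it Step 4: the flux.} Let $\chi_0\ge0$ be smooth, with support equal to the closed unit ball and $\int\chi_0^2=1$. Put $\chi=r^{-n/2}\chi_0((x-\bar\varphi_t)/r)$ and
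\[
\zeta=\chi\psi\Big(\int_0^1\rho\psi^2dy\Big)^{-1/2},\qquad J^x=Ma\langle a\rangle_\psi^{-1}\xi,\qquad J^y=-\int_0^y(M_t+\dv_xJ^x)dy'.
\]
Since $\int_0^1Mdy=\chi^2$ and $\int_0^1J^xdy=\chi^2\xi$, the component $J^y$ vanishes at $y=1$ as well as at $y=0$. By (\ref{prof2}),
\[
M\asymp\chi^2\psi^2/w,\qquad|M_t+\dv_xJ^x|\le Cr^{-1-n/2}\chi\psi/w,\qquad|J^y|\le Cr^{-1-n/2}\chi\psi^2 .
\]
Thus $J^y$ contributes at most $C\delta^2w^2/r^2$ to (\ref{ent}). The terms with $\nabla_x\zeta$ or $b$ contribute at most $C(\e^2/r^2+\e)$. If $v\ge r$ on the tube, then $c\ge\tilde c-r$ there. From (\ref{scales}) and (\ref{prof1}) we conclude that
\begin{equation}\label{ode}
I'(t)\le\ell(t)+Cr\quad\text{as long as }v\ge r\text{ on }{\rm supp}\,\zeta(t,\cdot).
\end{equation}
Note also that $I=\int Mv+O(\e|\ln\e|)$.

{\it Step 5: the arrival time.} By Lemma \ref{harn}(c) and the assumption on $g$, at time $\e$ the tube contains a point where $v\le C\e|\ln\e|\le r$. Let $t_1\in[\e,t_*]$ be the last time at which it contains a point where $v\le r$. The sections of the tube have $d_\e$-diameter $O(r)$. So, if $t_1+r<t_*$, Lemma \ref{harn}(a) gives $I(t_1+r)\le Cr$. Then (\ref{ode}) and (\ref{tail}) give $I(t_*)\le Cr$.

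In either case, $v\le Cr$ at some point of the tube at some time in $[t_*-r,t_*]$. By Lemma \ref{harn}(b),
\begin{align}
T^\e(x,y)&\le T_\kappa(x)+C\e^{2/3},&&\beta\ge1,\label{up1}\\
T^\e(x,y)&\le T_0(x)+C(\sqrt\e+\kappa+\delta|y-m|),&&\beta<1.\label{up2}
\end{align}
This proves the estimate for $\beta>-1$. Together with (\ref{low1}), it also proves it for $\beta\le-1$ at $y=m$, where $T=T_0$.

{\it Step 6: the remaining cases.} If $\beta<-1$ and $y_0\ne m$, we repeat Steps 2--5 with the Lagrangian of the layer containing $y_0$ and the fixed profile $\psi=(1-|y-y_0|/w)_+$.

Let $\beta=-1$, so that $r=\sqrt\e$. Take the path in $D$ given by Lemma \ref{speed}. Up to its last visit to $y=m$, if there is one, we use the tube of Steps 2--4 along its projection to $\R^n$. This does not increase the cost, since $L_0(x,\xi)\le L(z,(\xi,\xi'))$.

The rest of the path lies in one layer, say $y\ge m$. Replace its $y$-component by the maximum of that component and $m+r$, which does not increase $L$. On this part we let $\sqrt\rho\,\zeta$ be a normalized smooth bump of radius $r$ in $\R^{n+1}$ centered at $\varphi_t$, in the reflected medium, and $J=M\dot\varphi$. Then (\ref{ent}) gives (\ref{ode}) with $\ell=L(\varphi,\dot\varphi)$. By Lemma \ref{harn}(a), passing from the first tube to the second during a time $r$ increases $I$ by at most $Cr$. Step 5 now gives $T^\e\le T+Cr$. \qed

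\subsection{Optimality of the exponent.}

We complete the proof of Theorem \ref{rate} with two examples. In both, we consider (\ref{fk}) with $n=1$, $m=1/2$, $\alpha=1$, $c=\tilde c(1-u)$ and $g=(-x(1+x))_+$. Thus $\rho=1$ and $G_0=[-1,0]$.

\medskip\noindent
{\bf Example 1: the exponents $|1-\beta|$ and $(1+\beta)/2$.} Let $a=1$, $\tilde c=2$ for $y<m$, and $\tilde c=1$ for $y>m$. Then $H_\kappa=p^2/2+\mu_\kappa$ and $T_\kappa(1)=(2\mu_\kappa)^{-1/2}$, where $\mu_0=2$ and $\mu_\infty=3/2$.

For $\kappa\le1$, the Poincar\'e inequality gives $\mu_\kappa\le2-c_0\kappa$. By (\ref{low1}), $T^\e-T\ge c_0\e^{1-\beta}$ at $x=1$ if $0<\beta<1$.

For $\kappa\ge1$, the test function $1+\eta\kappa^{-1}\cos\pi y$ with small $\eta$ gives $\mu_\kappa\ge3/2+c_0/\kappa$. By (\ref{up1}), $T-T^\e\ge c_0\e^{\beta-1}$ at $x=1$ if $1<\beta<5/3$.

If $-1<\beta<0$, take $\Phi=(2x-4t+\delta t(y-m)_+)_+$ for $t\le1$. Then $Q\le0$. Since $T(1)=1/2$, Lemma \ref{dav} gives $T^\e(1,1)\ge T(1)+\delta/16-C\e|\ln\e|$.

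\medskip\noindent
{\bf Example 2: the exponents $2/3$ and $1/2$.} Let $E(x)$ be smooth, with $8\le E\le12$, $|E'|\le1$, and $E=11-x$ on $[0,2]$. Put $\nu=\frac14{\rm sgn}(y-m)$ and
\[
a=\frac{1+\nu}E,\qquad\tilde c=\frac{(1-\nu)E}2,\qquad\text{so that}\qquad h-p=\nu(p-E)+\frac{(1+\nu)(p-E)^2}{2E}.
\]
Here $L_\infty=\frac E2(\xi^2-1)$. So $T_\infty(1)\le1$, and $T\le1$ at the point $(1,m)$ for every $\beta$.

Let $\eta$ be a small constant, $r\in\{\e^{2/3},\e^{1/2}\}$, $X=(1-\eta r)t$ for $0\le t\le2$, and $\bar x=x-X$. Put
\[
\Phi^0=E(X)\bar x_+ .
\]
For $\bar x>0$ we have $p:=\Phi^0_x=E(X)$, $\Phi^0_t=-(1-\eta r)(\bar x+p)$, and $|p-E(x)|\le\min(\bar x,4)$. Hence $h-p\le\frac9{16}\bar x$, and
\begin{equation}\label{Q0}
Q\le-\bar x/3+13\eta r\quad\text{for }\bar x>0.
\end{equation}
Let $r=\e^{2/3}$. Comparing $W(x)$ with $W(x+r)$, we get
\[
r\int W^2dx\le3r\int_{\bar x\notin(0,r)}W^2dx+2\e^2\int W_x^2dx .
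\]
Together with (\ref{Q0}), this implies (\ref{form}) if $\eta$ is small enough. Lemma \ref{dav} gives $1-(1-\eta r)T^\e(1,y)\le C\e|\ln\e|$. Thus, for every $\beta$ and $y$,
\begin{equation}\label{delay}
T^\e(1,y)\ge1+\eta r/2 .
\end{equation}
In particular, $T=1$ at $(1,m)$, and the exponent $2/3$ is attained for $\beta=1$ and for $\beta\ge5/3$.

Now let $\beta\le1/2$ and $r=\sqrt\e$, so that $w=\frac14\sqrt{\kappa/r}\le\frac14$. Let $\tau(y)$ equal $(y-m)/w$ for $|y-m|\le w$, and ${\rm sgn}(y-m)$ otherwise. Take
\[
\Phi=\Phi^0-\sqrt\eta\,r\,\tau(y)\min(\bar x_+,r).
\]
The $y$-derivative adds at most $\frac12\delta^{-2}\eta r^4/w^2=8\eta r$ to $Q$. For $\bar x>r$ the other derivatives are unchanged. For $0<\bar x<r$ we have $p:=\Phi_x=E(X)-\sqrt\eta\,r\tau$, and again $\Phi_t=-(1-\eta r)(\bar x+p)$. Since $\nu\tau=|\tau|/4$,
\[
h-p\le\tfrac14\bar x-\tfrac14\sqrt\eta\,r|\tau|+Cr^2
\]
in this strip. Using (\ref{Q0}) for $\bar x>r$, we obtain, everywhere,
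\[
Q\le-\tfrac14\sqrt\eta\,r|\tau|+25\eta r .
\]
Comparing $W(y)$ with $W(y\pm w)$, we also have
\[
r\int_0^1W^2dy\le3r\int_0^1|\tau|W^2dy+\frac\kappa8\int_0^1W_y^2dy .
\]
So (\ref{form}) holds if $\eta$ is small enough. Since $\Phi\ge7\bar x_+$, Lemma \ref{dav} gives (\ref{delay}) with $r=\sqrt\e$. This covers $\beta\le-1$ and $0\le\beta\le1/2$, and Theorem \ref{rate} is proved. \qed

\section{Remarks and counterexamples.}\label{rem}

{\bf 1.} Theorem 3.3 of \cite{FK} asserts, for $\beta>-1$, that $u^\e(t,x,y)\to1$ for $x$ in the interior of
\[
G_t=\{x:\ \text{there is a continuous }\varphi\text{ with }\varphi_0=x,\ \varphi_t\in G_0,\ \lambda(s,x,\varphi_s)\ge0\text{ for all }s\le t\}.
\]
Here $\lambda(s,x,x')$ is the growth exponent of the linearized problem. Unlike the condition in Lemma \ref{path}, this one allows a different optimal trajectory for each $s$. The assertion fails in Example 2.

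Indeed, choosing the stationary occupation measure in the definition of $\lambda$ shows that $\lambda(s,x,x')\ge-\int_0^sL_\infty$ along any curve from $x$ to $x'$. Let $x$ be close to $1$ and $0<l\le x$. With integrals taken over $[x-l,x]$, put $k=(l/\int E^2)^{1/2}$. The curve that goes from $x$ to $x-l$ with speed $1/(kE)$ has zero action. It takes the time
\[
\tau_x(l)=\sqrt l\,\int E\,\Big/\Big(\int E^2\Big)^{1/2}<l .
\]
This function increases from $0$, since $l\tau_x'/\tau_x\ge\frac12+1-\frac12(12/8)^2>0$. The curve $\varphi_s=x-\tau_x^{-1}(s)$, stopped at the origin, shows that $x\in G_t$ for $t\ge\tau_x(x)$. Hence $1\in{\rm Int}(G_t)$ for $\tau_1(1)<t<1$. But $u^\e(t,1,y)\to0$ for these $t$, by (\ref{delay}) and (\ref{width}). The result of \cite{FK} for $x$-independent coefficients is not affected.

\medskip
{\bf 2.} For $\beta<-1$, the regularity of $y_0$ cannot be omitted from Theorem \ref{main}. In Example 1, let $\tilde c(y)$ range over all measurable functions with values in $\{1,2\}$. This is a complete space in the $L^1$ metric. For fixed $\e$, the value $u^\e(t,1,y_0)$ depends continuously on $\tilde c$, by Duhamel's formula. The functions equal to $1$ near $y_0$ are dense and have $T(1)=1/\sqrt2$. Those equal to $2$ near $y_0$ are also dense and have $T(1)=1/2$. By Baire's theorem, there is $\tilde c$ for which $\liminf u^\e(t,1,y_0)=0$ and $\limsup u^\e(t,1,y_0)=1$ at all rational $t\in(1/2,1/\sqrt2)$.

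\medskip
{\bf 3.} Theorem \ref{main} covers the non-divergence equation (\ref{fk}) whenever $a,\alpha$ are measurable in $y$ and locally Lipschitz in $x$, uniformly in $y$, with $c$ measurable in both variables. If $a$ is only measurable in $x$, then (\ref{fk}) may have no limiting interface, whatever the value of $\beta$. The reason is that a surface of discontinuity can carry a faster front (compare with \cite{BC}).

Let $n=2$, $c=1-u$, and let $g$ be supported in the unit disk and equal to $1$ near the origin. Take
\[
a_{11}=1+2\omega^2,\qquad a_{12}=\omega,\qquad a_{22}=1,
\]
where $\omega(x_2)\in\{-1,0,1\}$ is measurable and vanishes for $|x_2|>1$. Nothing depends on $y$. The solution is defined by the Feynman-Kac formula for the process
\[
dX^1=\sqrt\e\big(\sqrt{1+\omega^2(X^2)}\,dW^1+\omega(X^2)\,dW^2\big),\qquad dX^2=\sqrt\e\,dW^2 .
\]
For fixed $\e$, this process depends continuously on $\omega\in L^1$, by the It\^o isometry. So does $u^\e(t,x)$, by McKean's representation $1-u^\e=\mathrm E\prod_i(1-g(X_i(t)))$ through branching copies of $X$. Fix $x^*=(24,0)$ and $10\le t<11$.

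Suppose first that $\omega$ is a step function whose values $1$ and $-1$ are never adjacent. Choose a smooth compactly supported $q$ with $|q|\le1$ and $q=-\omega$ where $\omega\ne0$. The function $\Phi=x_1+\int_0^{x_2}q$ satisfies $(a\nabla\Phi,\nabla\Phi)\le2$. By It\^o's formula, $u^\e\le\exp((2-\Phi+2t)/\e+Ct)$. So $u^\e(t,x^*)\to0$.

Suppose next that $\omega={\rm sgn}\,x_2$ near $0$. Let $p=8/t\le0.8$, and add the drift $-p(a_{11},a_{12})$ by a Girsanov transformation. With new probability tending to one, the process stays near the line $(24-3ps,0)$, $s\le t$, and $g(X_t)=1$. Stop the Feynman-Kac formula at the first time $\tau$ when $u^\e(t-\tau,X_\tau)\ge0.01$; on this event $\tau\le t$. The Feynman-Kac weight times the density of the old measure is then at least
\[
\exp\big((0.99-\tfrac32p^2)\tau/\e+p\sqrt{3/\e}\,B_\tau\big),
\]
where $B$ is a Brownian motion. Since $\frac32p^2\le0.96$, the infimum of the exponent over all times is finite, and its law does not depend on $\e$. Hence $\liminf u^\e(t,x^*)\ge c_t>0$, with $c_t$ independent of $\omega$.

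Both classes of functions $\omega$ are dense. By Baire's theorem, there is $\omega$ for which $0=\liminf u^\e(t,x^*)<\limsup u^\e(t,x^*)$ at all rational $t\in[10,11)$.

\end{document}
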